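\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbf{C}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dinv}{\operatorname{dinv}}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\wt}{\operatorname{wt}}

\title[A short proof of the three shuffle theorem]
{A short proof of the three shuffle case\\ of the compositional shuffle theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Garsia, Xin and Zabrocki that expresses
$\langle\nabla\BC_\gamma 1, e_ah_bh_c\rangle$ as a sum over parking functions with diagonal
composition $\gamma$. We show that their recursion defines a linear functional on symmetric
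functions, and that two of its equations suffice to identify this functional.
The only facts needed from Macdonald theory are two classical commutation relations for $\nabla$.
The proof uses no expansion in Macdonald polynomials, no reciprocity or Pieri summation formula,
and no Dyck path algebra.
\end{abstract}
\maketitle

\section{Introduction}

We write a parking function of size $n$ as an array
\[
PF=\begin{bmatrix} v_1&v_2&\cdots&v_n\\ u_1&u_2&\cdots&u_n\end{bmatrix}.
\]
The \emph{cars} $v_i$ form a permutation of $1,\dots,n$, the \emph{heights} $u_i$ are integers, and
\begin{equation}\label{eq:pf}
u_1=0,\qquad 0\le u_{i+1}\le u_i+1,\qquad u_{i+1}=u_i+1\ \Longrightarrow\ v_i<v_{i+1}.
\end{equation}
Its statistics are $\area(PF)=\sum_i u_i$ and
\begin{equation}\label{eq:dinv}
\dinv(PF)=\#\{i<j: u_i=u_j,\ v_i<v_j\}+\#\{i<j: u_i=u_j+1,\ v_j<v_i\}.
\end{equation}
The pairs counted by the two terms are the \emph{primary} and the \emph{secondary inversions}.
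The \emph{diagonal word} $\sigma(PF)$ lists the cars by decreasing height, cars of equal height
being read from right to left. Cutting the array just before each entry of height $0$ divides it
into \emph{sections}, whose lengths form the \emph{diagonal composition} $\comp(PF)$.

Let $\nabla$ be the operator of Bergeron and Garsia \cite{BG}, which multiplies the modified
Macdonald polynomial $\tilde H_\mu$ by $t^{n(\mu)}q^{n(\mu')}$. For $a\in\mathbb Z$, Haglund, Morse
and Zabrocki \cite{HMZ} define, in plethystic notation,
\begin{align}
\BC_aF&=(-1/q)^{a-1}\,F\Big[X-\frac{1-1/q}{z}\Big]\sum_{k\ge0}z^kh_k\,\Big|_{z^a},\label{eq:C}\\
\BB_aF&=(-1)^a\,F\Big[X+\frac{1-q}{z}\Big]\sum_{k\ge0}(-z)^ke_k\,\Big|_{z^a}.\label{eq:B}
\end{align}
For a composition $\gamma$ put $\BC_\gamma=\BC_{\gamma_1}\BC_{\gamma_2}\cdots$.
The conjecture of \cite{HMZ}, which refines the shuffle conjecture \cite{HHLRU}, describes
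$\nabla\BC_\gamma1$ by parking functions. Our subject is the following case of it, the main theorem
of Garsia, Xin and Zabrocki \cite{GXZ}.

\begin{theorem}\label{thm:main}
Let $a,b,c\ge0$, $n=a+b+c$ and $\gamma\models n$. Cut the word $12\cdots n$ into consecutive
segments $E_1,E_2,E_3$ of lengths $a,b,c$. Then
\begin{equation}\label{eq:main}
\langle\nabla\BC_\gamma1,\ e_ah_bh_c\rangle=\sum_{PF}t^{\area(PF)}q^{\dinv(PF)},
\end{equation}
where the sum is over the parking functions with $\comp(PF)=\gamma$ whose diagonal word is a
shuffle of $E_2$, $E_3$ and the reverse of $E_1$.
\end{theorem}

For example, let $\gamma=(2,1)$ and $a=b=c=1$. The heights are $0,1,0$, and the cars can be $123$,
$132$ or $231$. So the theorem gives $\langle\nabla\BC_2\BC_11,e_1h_1h_1\rangle=t(q+q^2+q)$.

Theorem \ref{thm:main} contains the $q,t$-Catalan theorem \cite{GH}, the Schr\"oder and two part
theorems \cite{Hag}, and the compositional Schr\"oder theorem \cite{GXZ1}. Its proof in \cite{GXZ}
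is a long calculation with Macdonald polynomials. That calculation uses the Cauchy formula,
Macdonald--Koornwinder reciprocity, a plethystic formula from \cite{GHT} and two summation formulas
for Pieri coefficients. The theorem also follows from the proof of the whole conjecture by Carlsson
and Mellit \cite{CM} (see also \cite{Mel}), which constructs the Dyck path algebra and determines
the structure of one of its modules. The sum of \eqref{eq:main} over all $\gamma$ has other proofs
\cite{DI,BHMPS}, and the Catalan formula was recently proved by partial fractions \cite{BHLY}.

As in \cite{GXZ}, we show that the two sides of \eqref{eq:main} satisfy one recursion.
To state it, take indeterminates $x,y,w$, write $\chi$ for the truth value of a statement, and set
\[
\CL(F)=\sum_{a,b,c\ge0}x^ay^bw^c\,\langle\nabla F,\ e_ah_bh_c\rangle,
\]
\begin{equation}\label{eq:UV}
V_m=t^{m-1}\big(x\,\BB_{m-1}+yw\,\BB_{m-2}\big),\qquad U_m=V_m+\chi(m=1)\,(y+w).
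\end{equation}

\begin{theorem}\label{thm:rec}
For every $m\ge1$ and every symmetric function $F$ we have $\CL(\BC_mF)=\CL(U_mF)$.
\end{theorem}

This is the recursion of \cite[Theorem 1.2]{GXZ} in generating function form. What is new here is
its proof, in which we never compute $\CL(\BC_mF)$. We first show that \emph{some} functional
satisfies the recursion. This is a consistency check on quadratic relations, and $\nabla$ plays no
part in it. We then translate the argument $F$, which turns the $\BC_m$ into the operators $D^*_m$ of
\cite{BGHT} and the $\BB_m$ into multiplications. The first two of the resulting equations are easy
to conjugate by $\nabla$, and they force the functional to be $\CL$.

Several ingredients are borrowed. The straightening of products of Hall--Littlewood operators goes
back to Jing \cite{Jing} and \cite{HMZ}, and Hicks \cite{Hicks2} studied these relations on the
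parking function side. Carlsson and Mellit \cite{CM} factor $D_1^*$ as a translation followed by a
Hall--Littlewood operator, and they too recognize $\nabla$ through the relations of \cite{BGHT}.
Determining a functional by its first two constraints is familiar from Whittaker vectors of Virasoro
algebras; see \cite{Yan} for a Macdonald setting. The combinatorial argument is that of \cite{GXZ},
which builds on \cite{Hicks1}; we only shorten its presentation.

Section 2 collects the operator identities. All are proved there except Proposition \ref{prop:nabla},
which is quoted. Section 3 proves Theorem \ref{thm:rec}, and Section 4 deduces Theorem \ref{thm:main}.

\section{Auxiliary operator identities}

Let $\Lambda$ be the ring of symmetric functions \cite{Mac} over $\KK=\mathbb Q(q,t,x,y,w)$, and let
$\Lambda^{=n}$ be its component of degree $n$, which is zero for $n<0$. A symmetric function also
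denotes the operator of multiplication by it. Put $M=(1-q)(1-t)$ and $\Omega=\sum_{k\ge0}h_k$, and let
$\tau_E$ be the translation $F[X]\mapsto F[X+E]$. We use the standard rules
\begin{equation}\label{eq:rules}
\tau_E\tau_{E'}=\tau_{E+E'},\qquad
\tau_E\,\Omega[E'X]=\Omega[EE']\,\Omega[E'X]\,\tau_E,\qquad
\Omega[f-g]=\frac{1-g}{1-f},
\end{equation}
where $f,g$ are monomials and the fraction is expanded in powers of $f$.
The first two of the following series restate \eqref{eq:C} and \eqref{eq:B}. The other two define
the operators $D_a$ and $D^*_a$ of \cite{BGHT}.
\begin{alignat*}{2}
\BC(z)&=\sum_a(-z)^a\BC_a=-q\,\Omega[zX/q]\,\tau_{(1-q)/z},\qquad&
D(z)&=\sum_az^aD_a=\Omega[-zX]\,\tau_{M/z},\\
\BB(z)&=\sum_a(-z)^a\BB_a=\Omega[-zX]\,\tau_{(1-q)/z},&
D^*(z)&=\sum_az^aD^*_a=\Omega[zX]\,\tau_{-M/(qtz)}.
\end{alignat*}
Each of $\BC_a,\BB_a,D_a,D_a^*$ is homogeneous of degree $a$. From \eqref{eq:UV} we get
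\begin{equation}\label{eq:Vz}
V(z)=\sum_{m\in\mathbb Z}(-z)^mV_m=z\,(ywtz-x)\,\BB(tz).
\end{equation}
Since $\tau_Ee_1=(e_1+E)\tau_E$, we also have
\begin{equation}\label{eq:De}
D_ke_1-e_1D_k=M\,D_{k+1},\qquad D^*_ke_1-e_1D^*_k=-\frac{M}{qt}\,D^*_{k+1}.
\end{equation}

The next statement is all that we need to know about $\nabla$.

\begin{prop}[{\cite[(I.12)]{BGHT}}]\label{prop:nabla}
The operator $\nabla$ is invertible, preserves degrees, fixes $1$, and satisfies
\begin{equation}\label{eq:nabla1}
\nabla e_1=-D_1\nabla,\qquad \nabla D_1^*=e_1\nabla .
\end{equation}
\end{prop}

These relations lie close to the definition of $\tilde H_\mu$. In that basis $D_0$ and $D_0^*$ are
diagonal, and $e_1$ adds one cell to the partition. Adding a cell of weight $\xi=q^it^j$ multiplies the
eigenvalue of $\nabla$ by $\xi$, and changes those of $D_0$ and $D_0^*$ by $-M\xi$ and $-M/(qt\xi)$.
So \eqref{eq:nabla1} is the case $k=0$ of \eqref{eq:De}.

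By \eqref{eq:nabla1} we have $\nabla(D_1^*e_1-e_1D_1^*)=(D_1e_1-e_1D_1)\nabla$.
The case $k=1$ of \eqref{eq:De} turns this into
\begin{equation}\label{eq:nabla2}
\nabla D_2^*=-qt\,D_2\nabla .
\end{equation}

\begin{lemma}\label{lem:span}
\textup{a)} The functions $\BC_\gamma1$ with $\gamma\models n$ span $\Lambda^{=n}$.

\textup{b)} For $n\ge1$ we have $\Lambda^{=n}=e_1\Lambda^{=n-1}+D_2\Lambda^{=n-2}$.
\end{lemma}

\begin{proof}
We have $-q\,\Omega[zX/q]F=\BC(z)\,\tau_{-(1-q)/z}F$ and $\Omega[-zX]F=D(z)\,\tau_{-M/z}F$.
The two translates of $F$ are polynomials in $1/z$. So the coefficients of $z^k$ show, for $k\ge1$, that
\[
h_k\Lambda\subseteq\sum_{j\ge k}\BC_j\Lambda,\qquad e_k\Lambda\subseteq\sum_{j\ge k}D_j\Lambda .
\]
The first inclusion gives a) by induction on $n$. By \eqref{eq:De} and induction on $j$, the graded
space $e_1\Lambda+D_2\Lambda$ contains $D_j\Lambda$ for every $j\ge2$. It therefore contains
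$e_k\Lambda$ for every $k\ge1$, which gives b).
\end{proof}

For any family of vectors $Z_{ij}$ we write
\[
R_{a,b}\{Z_{ij}\}=qZ_{a,b+1}-Z_{a+1,b}+qZ_{b,a+1}-Z_{b+1,a}.
\]
The identities in the next lemma come from \cite[Section 3]{HMZ}, except for the correction term in
c), which is in \cite{GXZ}. Note that the order of the indices is reversed in b).

\begin{lemma}\label{lem:comm}
\textup{a)} $R_{a,b}\{\BC_i\BC_j\}=0$ for all $a,b$.

\textup{b)} $R_{a,b}\{V_jV_i\}=0$ for all $a,b$.

\textup{c)} $\BB_a\BC_b=q\,\BC_b\BB_a+(q-1)\,\chi(a=-1,\ b=1)$ for $a\ge-1$ and $b\ge1$.
\end{lemma}

\begin{proof}
The coefficient of $z_1^{a+1}z_2^{b+1}$ in $(qz_1-z_2)\sum Z_{ij}(-z_1)^i(-z_2)^j$ is
$(-1)^{a+b+1}(qZ_{a,b+1}-Z_{a+1,b})$. So all the $R_{a,b}\{Z_{ij}\}$ vanish if this series is
antisymmetric in $z_1,z_2$. With $\tau=\tau_{(1-q)(1/z_1+1/z_2)}$, the rules \eqref{eq:rules} give
\begin{align*}
(qz_1-z_2)\,\BC(z_1)\BC(z_2)&=q^3(z_1-z_2)\,\Omega[(z_1+z_2)X/q]\,\tau,\\
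(qz_1-z_2)\,\BB(z_2)\BB(z_1)&=(z_1-z_2)\,\Omega[-(z_1+z_2)X]\,\tau .
\end{align*}
Both are antisymmetric. By \eqref{eq:Vz}, so is $(qz_1-z_2)V(z_2)V(z_1)$. This proves a) and b).

For c), put $r=z_2/(qz_1)$ and $N=-q\,\Omega[(z_2/q-z_1)X]\,\tau$. The same rules give
\[
\BB(z_1)\BC(z_2)=\Big(q+(1-q)\sum_{k\ge0}r^k\Big)N,\qquad
q\,\BC(z_2)\BB(z_1)=\Big(q-(1-q)\sum_{k<0}r^k\Big)N .
\]
The difference is $(1-q)\sum_{k\in\mathbb Z}r^k\,N$. Each homogeneous component of $NF$ is a Laurent
polynomial in $z_1,z_2$, so in this product we may set $z_2=qz_1$ inside $N$. Hence
\[
\BB(z_1)\BC(z_2)-q\,\BC(z_2)\BB(z_1)=q(q-1)\sum_{k\in\mathbb Z}r^k\ \tau_{(1-q^2)/(qz_1)} .
\]
The last translation is the identity plus negative powers of $z_1$. So the coefficient of
$z_1^az_2^b$ is $0$ when $a+b>0$, and is $q-1$ when $(a,b)=(-1,1)$.
\end{proof}

\begin{lemma}[\cite{HMZ}]\label{lem:en}
For $n\ge0$ we have $\BB_n1=e_n=\sum_{\beta\models n}\BC_\beta1$.
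\end{lemma}

\begin{proof}
The first equality is \eqref{eq:B}. For the second, it suffices by induction to show that
$\sum_{m=1}^n\BC_me_{n-m}=e_n$ for $n\ge1$. Put $g_r=(-1)^{r-1}h_re_{n-r}$, so that
$g_1+\dots+g_n=e_n$. Since $e_j[1/q-1]=(-1)^j(1-1/q)$ for $j\ge1$, formula \eqref{eq:C} gives
\[
\BC_me_{n-m}=q^{1-m}\big(g_m+(1-1/q)(g_{m+1}+\dots+g_n)\big).
\]
In the sum over $m$, the term $g_r$ receives the coefficient
$q^{1-r}+(1-1/q)\sum_{m=1}^{r-1}q^{1-m}=1$.
\end{proof}

Our last tool says that the quadratic relations of Lemma \ref{lem:comm}~a) are the only obstruction
to defining a functional by its values on the products $\BC_iF$.

\begin{prop}\label{prop:extend}
Let $n\ge1$, and for $1\le i\le n$ let $\varphi_i$ be a linear functional on $\Lambda^{=n-i}$.
Suppose that
\begin{equation}\label{eq:compat}
R_{a,b}\{\varphi_i(\BC_jG)\}=0\qquad\text{for all $a,b\ge1$ and $G\in\Lambda^{=n-a-b-1}$.}
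\end{equation}
Then there is a linear functional $\varphi$ on $\Lambda^{=n}$ with $\varphi(\BC_iF)=\varphi_i(F)$ for
all $1\le i\le n$ and $F\in\Lambda^{=n-i}$.
\end{prop}

\begin{proof}
Let $W$ be the vector space spanned by symbols $[\gamma]$, for $\gamma\models n$, subject to the
relations $R_{a,b}\{[\alpha,i,j,\beta]\}=0$. Here $a,b\ge1$, and $\alpha,\beta$ are possibly empty
compositions. A composition that is not a partition can be written $(\alpha,a,b+1,\beta)$ with
$1\le a\le b$. In the corresponding relation it has coefficient $q$ (or $2q$ if $a=b$), and all the
other compositions are lexicographically larger. So the partitions span $W$, and
$\dim W\le\dim\Lambda^{=n}$. The map $[\gamma]\mapsto\BC_\gamma1$ from $W$ to $\Lambda^{=n}$ is well
defined by Lemma \ref{lem:comm}~a) and onto by Lemma \ref{lem:span}~a). Hence it is an isomorphism.

The assignment $[i,\beta]\mapsto\varphi_i(\BC_\beta1)$ respects the relations of $W$. This follows from
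\eqref{eq:compat} when $\alpha$ is empty, and from Lemma \ref{lem:comm}~a) otherwise. So it defines a
functional $\varphi$ on $\Lambda^{=n}$. It has the required property because the $\BC_\beta1$ span
$\Lambda^{=n-i}$.
\end{proof}

\section{Proof of Theorem \ref{thm:rec}}

Throughout this section $s=y+w$. The theorem is the combination of the next two propositions.

\begin{prop}\label{prop:exist}
There is a linear functional $\Phi$ on $\Lambda$ such that $\Phi(1)=1$ and
\begin{equation}\label{eq:Phi}
\Phi(\BC_mF)=\Phi(U_mF)\qquad\text{for all $m\ge1$ and $F\in\Lambda$.}
\end{equation}
\end{prop}

\begin{proof}
Set $\Phi(1)=1$. Suppose that $\Phi$ has been defined in degrees less than $n$, and that
\eqref{eq:Phi} holds whenever $m+\deg F<n$. The operators $U_i$ and $V_i$ raise degrees by at most
$i-1$, so $\varphi_i=\Phi\circ U_i$ is defined on $\Lambda^{=n-i}$. By Proposition \ref{prop:extend},
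we can extend $\Phi$ to degree $n$ once we have checked \eqref{eq:compat}.

The indices occurring in \eqref{eq:compat} satisfy $i,j\ge1$ and $i+j=a+b+1\ge3$, so they are not both
equal to $1$. Hence $V_i\BC_j=q\,\BC_jV_i$ by Lemma \ref{lem:comm}~c). Using this, and then
\eqref{eq:Phi} in degrees less than $n$, we get
\begin{align*}
\varphi_i(\BC_jG)&=q\,\Phi(\BC_jV_iG)+s\,\chi(i=1)\,\Phi(\BC_jG)\\
&=q\,\Phi(U_jV_iG)+s\,\chi(i=1)\,\Phi(U_jG)\\
&=q\,\Phi(V_jV_iG)+s\,\Phi(Y_{ij}G),
\end{align*}
where $Y_{ij}=q\,\chi(j=1)V_i+\chi(i=1)V_j$. Now $R_{a,b}\{V_jV_i\}=0$ by Lemma \ref{lem:comm}~b).
Also $R_{a,b}\{Y_{ij}\}=0$, because
\[
qY_{a,b+1}-Y_{a+1,b}=q\,\chi(a=1)V_{b+1}-q\,\chi(b=1)V_{a+1}
\]
changes sign when $a$ and $b$ are exchanged. This proves \eqref{eq:compat}.
\end{proof}

\begin{prop}\label{prop:ident}
Every functional $\Phi$ as in Proposition \ref{prop:exist} is equal to $\CL$.
\end{prop}

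\begin{proof}
Condition \eqref{eq:Phi} says that $\Phi\big((\BC(z)-V(z)+sz)F\big)$ contains no positive power of $z$.
This remains true when $F$ is replaced by a polynomial in $1/z$ with coefficients in $\Lambda$.
We replace it by $\tau_{-(1-q)/(tz)}F$. Directly from the definitions,
\[
\BC(z)\,\tau_{-(1-q)/(tz)}=-q\,D^*(z/q),\qquad \BB(tz)\,\tau_{-(1-q)/(tz)}=\Omega[-tzX],
\]
and the only positive power of $z$ in $sz\,\tau_{-(1-q)/(tz)}F$ is the term $szF$.
By \eqref{eq:Vz}, it follows that
\[
\Phi\Big(-q\,D^*(z/q)F+z\,(x-ywtz)\,\Omega[-tzX]\,F+szF\Big)
\]
contains no positive power of $z$. The coefficients of $z$ and $z^2$ give
\[
\Phi(D_1^*F)=(x+y+w)\,\Phi(F),\qquad \Phi(D_2^*F)=-qt\,\big(x\,\Phi(e_1F)+yw\,\Phi(F)\big).
\]
Put $\Psi=\Phi\circ\nabla^{-1}$ and $G=\nabla F$. By \eqref{eq:nabla1} and \eqref{eq:nabla2}, we find
that for all $G\in\Lambda$
\begin{equation}\label{eq:Psi}
\Psi(1)=1,\qquad \Psi(e_1G)=(x+y+w)\,\Psi(G),\qquad \Psi(D_2G)+x\,\Psi(D_1G)=yw\,\Psi(G).
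\end{equation}
These equations express the values of $\Psi$ on $e_1\Lambda^{=n-1}$ and on $D_2\Lambda^{=n-2}$ through
its values in degrees less than $n$. By Lemma \ref{lem:span}~b), they have at most one solution.

It remains to show that $\theta(G)=\sum x^ay^bw^c\langle G,e_ah_bh_c\rangle$ is a solution, for then
$\Phi=\theta\circ\nabla=\CL$. Since
\[
\sum_{a,b,c\ge0}x^ay^bw^c\,e_ah_bh_c=\exp\sum_{k\ge1}\big(y^k+w^k-(-x)^k\big)\frac{p_k}{k},
\]
the functional $\theta$ is the algebra homomorphism with $\theta(p_k)=y^k+w^k-(-x)^k$.
This gives the first two equations in \eqref{eq:Psi}. It also gives
$\theta(\Omega[-zX])=(1-yz)(1-wz)/(1+xz)$, and therefore
\[
(1+xz)\,\theta\big(D(z)G\big)=(1-yz)(1-wz)\,\theta\big(\tau_{M/z}G\big).
\]
Here $\tau_{M/z}G$ is $G$ plus negative powers of $z$, so the coefficient of $z^2$ is the third equation.
\end{proof}

\section{The combinatorial side}

Say that a car has \emph{type} $k$ if it belongs to $E_k$. For types $\kappa,\kappa'\in\{1,2,3\}$,
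write $\kappa\prec\kappa'$ if $\kappa<\kappa'$ or $\kappa=\kappa'=1$. Fix the heights $u_i$ and a
sequence of types $\kappa_i$ with $a$ ones, $b$ twos and $c$ threes. Exactly one permutation
$v_1\cdots v_n$ has these types and satisfies the shuffle condition of Theorem \ref{thm:main}.
For this permutation, if $v_i$ is read after $v_j$ in the diagonal word, then $v_i<v_j$ is equivalent to
$\kappa_i\prec\kappa_j$. In every comparison of cars in \eqref{eq:pf} and \eqref{eq:dinv}, the car on
the left of the sign $<$ is read after the other one.

We may therefore replace cars by types. A \emph{pattern} is a possibly empty sequence of entries
$(u_i,\kappa_i)$ that satisfies \eqref{eq:pf}, with types compared by $\prec$ in place of cars compared
by $<$. Its sections, composition, area and inversions are defined as before, with the same replacement.
If a pattern $P$ has $a,b,c$ entries of types $1,2,3$, put
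$\wt(P)=t^{\area(P)}q^{\dinv(P)}x^ay^bw^c$. Let $\Pi_\gamma$ be the total weight of the patterns with
composition $\gamma$. Then the right side of \eqref{eq:main} is the coefficient of $x^ay^bw^c$ in
$\Pi_\gamma$, and we must prove that $\CL(\BC_\gamma1)=\Pi_\gamma$.

Below, $\alpha$ is a composition with $\ell\ge0$ parts, and $\widehat\alpha^{(i)}$ is $\alpha$ without its
$i$th part. The only composition of $0$ is the empty one, and $-1$ has none.

\begin{prop}\label{prop:comb}
For $m\ge1$,
\begin{equation}\label{eq:comb}
\begin{split}
\Pi_{m,\alpha}={}&t^{m-1}q^{\ell}\Big(x\sum_{\beta\models m-1}\Pi_{\alpha,\beta}
+yw\sum_{\beta\models m-2}\Pi_{\alpha,\beta}\Big)\\
&+\chi(m=1)\Big((y+w)\,\Pi_\alpha+(q-1)\,yw\sum_{i:\,\alpha_i=1}q^{i-1}\,\Pi_{\widehat\alpha^{(i)}}\Big).
\end{split}
\end{equation}
\end{prop}

\begin{proof}
A pattern with composition $(m,\alpha)$ consists of a first section of length $m$, followed by an
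arbitrary pattern $P$ with composition $\alpha$. There are three cases.
\begin{enumerate}
\item[(i)] The first entry is $(0,1)$. We call it the \emph{head}.
\item[(ii)] $m\ge2$ and the first entry is not $(0,1)$. Then $u_2=1$, so $\kappa_1\prec\kappa_2$, and the
first two entries must be $(0,2),(1,3)$. We call this pair the \emph{head}.
\item[(iii)] $m=1$ and the first entry is $(0,2)$ or $(0,3)$.
\end{enumerate}

In cases (i) and (ii), delete the head and lower the remaining heights in the first section by $1$.
Since $1\prec\kappa$ always holds and $3\prec\kappa$ never does, the result is an arbitrary pattern $Q$,
of length $m-1$ in case (i) and $m-2$ in case (ii). Now move $Q$ to the end, forming the concatenation
$PQ$. In each case this is a bijection onto the patterns with composition $(\alpha,\beta)$, where
$\beta\models m-1$ or $\beta\models m-2$ respectively. It lowers the area by $m-1$.

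Inversions inside $P$ or inside $Q$ are unaffected. Between $Q$ and $P$, the primary inversions become the
secondary ones, and the secondary inversions become the primary ones. The head forms inversions only with
the $\ell$ entries of height $0$ in $P$, and it forms exactly one with each of them. This is clear in
case (i). In case (ii), such an entry forms a primary inversion with $(0,2)$ if its type is $3$, and a
secondary inversion with $(1,3)$ if it is not. So $\dinv$ drops by $\ell$, and these two cases give the
first line of \eqref{eq:comb}.

In case (iii), a first entry $(0,3)$ is in no inversion, and these patterns contribute $w\,\Pi_\alpha$.
A first entry $(0,2)$ is in $r$ inversions, where $r$ is the number of entries $(0,3)$ in $P$.
So the weight of the pattern is
\[
y\,q^r\wt(P)=y\,\wt(P)+(q-1)\,y\sum_{k=1}^rq^{k-1}\wt(P).
\]
The $k$th entry $(0,3)$ of $P$ is a section by itself, say the $i$th. Its only inversions are with the
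$i-k$ entries of height $0$ and type $1$ or $2$ on its left. Deleting it therefore leaves a pattern $P'$
with $q^{k-1}\wt(P)=w\,q^{i-1}\wt(P')$. The map $(P,k)\mapsto(P',i)$ is a bijection onto the pairs with
$\alpha_i=1$ and $\comp(P')=\widehat\alpha^{(i)}$. Summing over $P$ gives the remaining terms of
\eqref{eq:comb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Move $\BB_k$ to the right through $\BC_\alpha$ by Lemma \ref{lem:comm}~c). Using Lemma \ref{lem:en} and
$\BB_{-1}1=0$, we obtain
\[
\BB_k\BC_\alpha1=q^\ell\sum_{\beta\models k}\BC_\alpha\BC_\beta1\quad(k\ge0),\qquad
\BB_{-1}\BC_\alpha1=(q-1)\sum_{i:\,\alpha_i=1}q^{i-1}\,\BC_{\widehat\alpha^{(i)}}1 .
\]
So $U_m\BC_\alpha1$ is the right side of \eqref{eq:comb} with each $\Pi_\gamma$ replaced by $\BC_\gamma1$.
By Theorem \ref{thm:rec}, the values $\CL(\BC_\gamma1)$ satisfy the same recursion as the $\Pi_\gamma$.
The recursion lowers $|\gamma|$, and for the empty composition both are equal to $1$. Hence
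$\CL(\BC_\gamma1)=\Pi_\gamma$ for every $\gamma$, and the coefficient of $x^ay^bw^c$ in this identity is
\eqref{eq:main}.
\end{proof}

\end{document}
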